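# Simple Proofs for Constraint Reduction in Geometry and Deformation Theory

Claude

*Autonomous unpublished manuscript*

## Introduction

Deformation quantization replaces the pointwise product of functions on a phase space $M$ by a star product. Classical reduction replaces $M$ by the leaf space $M_{\rm red}=C/D$ of a distribution $D$ on a submanifold $C\subseteq M$. To ask whether the two procedures commute, one needs bundles, differential operators and Hochschild cochains that respect $C$ and $D$.

Dippell's thesis [Dip23] develops this *constraint* geometry. It states three main theorems, the last of which computes a Hochschild cohomology. We give short proofs of all three, and no result of the thesis is used.

**Vector Bundles.** Every constraint object has a total component $\mathrm T$, a component $\mathrm N$ of elements that can be reduced, and a component $0$ of elements that reduce to zero. The first theorem translates between geometry and algebra (see Theorem 2.4).

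> **Main Theorem (Constraint Serre–Swan Theorem).** Over a constraint manifold $\mathcal M$, taking sections is an equivalence between constraint vector bundles and finitely generated projective strong constraint modules. It is monoidal for both tensor products $\otimes$ and $\boxtimes$.

We exhibit every bundle as a retract of a sum of three standard line bundles. The theorem can then be checked on these three, without dual bases or tubular neighbourhoods.

**Differential Operators.** The second theorem describes operators by tensor fields (see Theorem 2.7, which also allows vector bundle coefficients).

> **Main Theorem (Constraint symbol calculus).** Each constraint covariant derivative on $\mathcal M$ induces an isomorphism from $\Gamma(S^\bullet_\otimes T\mathcal M\boxtimes\dots\boxtimes S^\bullet_\otimes T\mathcal M)$ onto the constraint multidifferential operators.

An operator is a tensor evaluated on jets. We show that constraint sections have enough jets to test such a tensor, so no local form of the operator is needed.

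**Hochschild Cohomology.** The final theorem classifies infinitesimal star products compatible with reduction on flat space (see Theorem 3.3).

> **Main Theorem (Second constraint Hochschild cohomology).** For $\mathbb R^n=(\mathbb R^{n_{\rm T}},\mathbb R^{n_{\rm N}},\mathbb R^{n_0})$ one has
> $$\mathrm{HH}^2_{\rm diff}(\mathbb R^n)_{\rm N}\simeq\big(\Lambda^2\Gamma(T\mathbb R^n)_{\rm N}+\Gamma(T\mathbb R^n)_{\rm T}\wedge\Gamma(T\mathbb R^n)_0\big)\oplus\bigoplus_{k\ge1}S^k\Gamma(T\mathbb R^{n_0}|_{\mathbb R^{n_{\rm N}}})\vee\Gamma(T\mathbb R^{n_{\rm T}-n_{\rm N}}|_{\mathbb R^{n_{\rm N}}}).$$

We label partial derivatives by monomials. Both the cocycle equation and the constraint condition then split monomial by monomial, and the theorem reduces to the question of how a monomial factors. Neither the Hochschild–Kostant–Rosenberg (HKR) theorem nor the symbol calculus is used.

### Structure of the Paper

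Section 1 fixes the algebraic notions. Section 2 proves the two geometric theorems. Section 3 computes the cohomology and uses only definitions from the earlier sections.

### Bibliographical Notes

The three theorems are due to [Dip23], which builds on the constraint Hochschild complex of [DEW22] and on a Serre–Swan theorem for a different class of modules [DMW22]. The first theorem also appears in [DK23], where projectivity is formulated through dual bases. In [Dip25] the third is extended to arbitrary constraint manifolds, using the symbol calculus, the HKR theorem in the form of [DESW24], and decompositions of the symbol spaces. We do not reprove that extension.

Several of our ingredients are known:

- Reducing a Serre–Swan theorem to trivial bundles and idempotents is classical [Swa62, Kar78]. The splitting over $C$ in Proposition 2.3 occurs in [Dip23], and Lemma 2.2 is a standard descent statement [Mac05, §2.1].
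- Lemma 3.1 restates the local form of constraint operators from [Dip23], where the exceptional cocycles were also found.
- Lemma 3.2 is the degree two case of the HKR theorem. Elementary arguments of this kind are classical, compare [CGD80, PV00].

The simplifications come from the correction term in Proposition 2.3, the spanning property in Lemma 2.6, and the termwise computation in Theorem 3.3.

### Notation and Conventions

Manifolds are smooth, connected and second countable. The symbol $*$ stands for one of $\mathrm T,\mathrm N,0$. Section 2 uses two standard facts:

- Smooth sections of a vector bundle extend from a closed embedded submanifold.
- Every vector bundle is a retract, i.e. a direct summand, of a trivial bundle of finite rank [Nes20, Chap. 12].

It also uses the classical symbol calculus, which is stated in Section 2.3.

## 1 Constraint Algebraic Structures

We begin with the objects on which everything else is built. A *constraint space* is a flag $V=(V_{\rm T}\supseteq V_{\rm N}\supseteq V_0)$ of real vector spaces. A multilinear map between $\mathrm T$-components is called

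- *constraint* if arguments from the $\mathrm N$-components give a value in the $\mathrm N$-component, and this value lies in the $0$-component as soon as one of the arguments does;
- *null* if arguments from the $\mathrm N$-components always give a value in the $0$-component.

Compositions of constraint maps are constraint.

A *constraint manifold* $\mathcal M=(M,C,D)$ consists of a manifold $M$, a closed embedded submanifold $C$ and a simple distribution $D\subseteq TC$. Thus $D=\ker T\pi$ for a surjective submersion $\pi\colon C\to M_{\rm red}$ whose fibres, the leaves, are connected. Its functions form the constraint algebra $A$ with
$$A_{\rm T}=C^\infty(M),\qquad A_{\rm N}=\{f: f|_C\text{ is constant on leaves}\},\qquad A_0=\{f: f|_C=0\}.$$

**Definition 1.1 (Strong constraint module).** An (embedded) *strong constraint module* is a flag $P$ in which $P_{\rm T}$ is an $A_{\rm T}$-module, $P_{\rm N}$ is an $A_{\rm N}$-submodule, and $P_0$ is an $A_{\rm T}$-submodule containing $A_0P_{\rm T}$. Morphisms are the $A_{\rm T}$-linear constraint maps.

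The three basic examples are
$$L_{\rm T}=(A_{\rm T},A_0,A_0),\qquad L_{\rm N}=(A_{\rm T},A_{\rm N},A_0),\qquad L_0=(A_{\rm T},A_{\rm T},A_{\rm T}).$$
Evaluation at $1$ gives
$$\operatorname{Hom}(L_*,P)=P_*.\tag{1.1}$$
Finite direct sums of the $L_*$ are the finitely generated *free* modules, and their retracts are the *finitely generated projective* ones. The definition in [Dip23] also asks for the lifting property against regular epimorphisms, i.e. morphisms that are onto in all three components. This follows from (1.1), which holds equally for the non-embedded modules allowed there.

Both tensor products have $\mathrm T$-component $P_{\rm T}\otimes_{A_{\rm T}}Q_{\rm T}$. Writing $P_*Q_{*'}$ for the span of the corresponding elementary tensors, they are
$$\begin{aligned}(P\otimes Q)_0&=P_0Q_{\rm N}+P_{\rm N}Q_0+A_0P_{\rm T}Q_{\rm T},&(P\otimes Q)_{\rm N}&=P_{\rm N}Q_{\rm N}+(P\otimes Q)_0,\\(P\boxtimes Q)_0&=P_0Q_{\rm T}+P_{\rm T}Q_0,&(P\boxtimes Q)_{\rm N}&=P_{\rm N}Q_{\rm N}+(P\boxtimes Q)_0.\end{aligned}$$
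The summand $A_0P_{\rm T}Q_{\rm T}$ comes from the strong hull by which [Dip23] defines $\otimes$, and it is needed for the result to be strong. Substituting into these formulas shows that $L_{\rm N}$ is the unit of both products and that
$$L_*\otimes L_*=L_*\boxtimes L_*=L_*,\qquad L_0\otimes L_{\rm T}=L_{\rm T},\qquad L_0\boxtimes L_{\rm T}=L_0.\tag{1.2}$$

## 2 Constraint Geometric Structures

Fix a constraint manifold $\mathcal M=(M,C,D)$. We first show that three line bundles generate all constraint vector bundles. The Serre–Swan Theorem follows formally, and we then turn to differential operators.

### 2.1 Constraint Vector Bundles

**Definition 2.1 (Constraint vector bundle).** A *constraint vector bundle* $E$ consists of a vector bundle $E_{\rm T}\to M$, subbundles $E_0\subseteq E_{\rm N}\subseteq E_{\rm T}|_C$, and a partial $D$-connection on $\bar E=E_{\rm N}/E_0$ whose leafwise parallel transport is independent of the path.

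A *morphism* is a bundle map over $\mathrm{id}_M$ which over $C$ preserves both subbundles and induces a parallel map of the quotients.

Note that being a morphism is a condition on the restriction to $C$ alone. The sections of $E$ form a strong constraint module $\Gamma(E)$:

- $\Gamma(E)_{\rm T}$ consists of all sections of $E_{\rm T}$;
- $\Gamma(E)_{\rm N}$ consists of those that take values in $E_{\rm N}$ over $C$ and are parallel modulo $E_0$;
- $\Gamma(E)_0$ consists of those that take values in $E_0$ over $C$.

The two tensor products have total bundle $E_{\rm T}\otimes F_{\rm T}$, and over $C$ they are given by
$$\begin{aligned}(E\otimes F)_0&=E_0\otimes F_{\rm N}+E_{\rm N}\otimes F_0,&(E\otimes F)_{\rm N}&=E_{\rm N}\otimes F_{\rm N},\\(E\boxtimes F)_0&=E_0\otimes F_{\rm T}+E_{\rm T}\otimes F_0,&(E\boxtimes F)_{\rm N}&=E_{\rm N}\otimes F_{\rm N}+(E\boxtimes F)_0.\end{aligned}$$
In both cases the quotient is $\bar E\otimes\bar F$ with the product connection.

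The line bundle $M\times\mathbb R$ carries three standard structures $\mathbb L_{\rm T},\mathbb L_{\rm N},\mathbb L_0$. Their $\mathrm N$- and $0$-subbundles have ranks $(0,0)$, $(1,0)$ and $(1,1)$, respectively, and the connection is trivial. Finite direct sums of them are called *trivial*. The definitions give
$$\Gamma(\mathbb L_*)=L_*,\qquad\operatorname{Hom}(\mathbb L_*,E)=\Gamma(E)_*.\tag{2.1}$$
Moreover, $\mathbb L_{\rm N}$ is the unit of both products, and the $\mathbb L_*$ obey the rules (1.2).

**Lemma 2.2 (Reduced bundle).** *There is a vector bundle $E_{\rm red}\to M_{\rm red}$ with $\bar E\simeq\pi^*E_{\rm red}$, such that pulled-back sections are parallel.*

*Proof.* Take a frame of $\bar E$ along a local section $\sigma\colon V\to C$ of $\pi$. Transport it along the leaves to a parallel frame over $\pi^{-1}(V)$.

To see that this frame is smooth, use charts $V'\times B$, with $B$ a ball, in which $\pi$ is the first projection. Transport along segments in $B$ depends smoothly on parameters. So if the frame is smooth along a local section through a point of $\{v\}\times B$, it is smooth near all of $\{v\}\times B$. In each leaf, the points near which it is smooth therefore form an open and closed set, which contains the point on $\sigma(V)$.

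The transition matrices between such frames are constant on leaves. They descend to $M_{\rm red}$ and define $E_{\rm red}$. ∎

**Proposition 2.3 (Retracts).**

1. *Every constraint vector bundle is a retract of a trivial one.*
2. *The image of an idempotent endomorphism $e$ of a constraint vector bundle $E$ is a constraint vector bundle, and its module of sections is $e\Gamma(E)$.*

*Proof.* For the first part, choose complements over $C$ to write
$$E_{\rm T}|_C\simeq E_0\oplus\pi^*E_{\rm red}\oplus E',$$
where the first two summands make up $E_{\rm N}$. The ordinary bundles $E_0$, $E_{\rm red}$ and $E'$ are retracts of trivial bundles, say of ranks $a$, $b$ and $c$. Pull back the middle retraction along $\pi$, take the direct sum of the three, and extend the resulting maps arbitrarily from $C$ to $M$. This gives constraint morphisms
$$E\xrightarrow{\ i\ }F=\mathbb L_0^a\oplus\mathbb L_{\rm N}^b\oplus\mathbb L_{\rm T}^c\xrightarrow{\ r\ }E$$
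for which $h=\mathrm{id}-ri$ vanishes over $C$.

To correct the error $h$, choose ordinary bundle maps $i'\colon E_{\rm T}\to M\times\mathbb R^d$ and $r'\colon M\times\mathbb R^d\to E_{\rm T}$ with $r'i'=\mathrm{id}$. The map $i'\colon E\to\mathbb L_0^d$ is a constraint morphism, as is every bundle map into $\mathbb L_0^d$. The map $hr'\colon\mathbb L_0^d\to E$ is a constraint morphism because it vanishes over $C$. Since
$$ri+(hr')i'=\mathrm{id},$$
the bundle $E$ is a retract of $F\oplus\mathbb L_0^d$.

For the second part, idempotent bundle maps have constant rank, so the $eE_*$ are subbundles. The quotient $eE_{\rm N}/eE_0$ is the image of a parallel idempotent on $\bar E$. It therefore inherits the connection and its path independence. The sections of $eE$ in each component are those fixed by $e$. ∎

### 2.2 Sections of Constraint Vector Bundles

**Theorem 2.4 (Constraint Serre–Swan).** *The functor $\Gamma$ is an equivalence from constraint vector bundles over $\mathcal M$ to finitely generated projective strong constraint $A$-modules. It is monoidal for $\otimes$ and for $\boxtimes$.*

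*Proof.* By Proposition 2.3 and (2.1), $\Gamma(E)$ is a retract of a finitely generated free module.

The map $\operatorname{Hom}(E,F)\to\operatorname{Hom}(\Gamma(E),\Gamma(F))$ is bijective for $E=\mathbb L_*$, since both sides equal $\Gamma(F)_*$ by (1.1) and (2.1). It is natural and additive in $E$, so bijectivity passes to finite sums and retracts, hence to all $E$. Thus $\Gamma$ is fully faithful.

A finitely generated projective module is the image of an idempotent on $\Gamma(F)$ for some trivial $F$. This idempotent comes from an idempotent $e$ on $F$, and the module is $\Gamma(eF)$. Thus $\Gamma$ is essentially surjective.

Finally, consider the natural map $s\otimes t\mapsto(p\mapsto s(p)\otimes t(p))$. We claim that it gives isomorphisms
$$\Gamma(E)\otimes\Gamma(F)\simeq\Gamma(E\otimes F),\qquad\Gamma(E)\boxtimes\Gamma(F)\simeq\Gamma(E\boxtimes F),$$
i.e. that it is bijective and maps each component onto the corresponding one. This property passes to finite sums and retracts in either variable. It holds for the $\mathbb L_*$, because bundles and modules obey the same rules (1.2). The unit is preserved by (2.1). The coherence diagrams are identities between maps of $\mathrm T$-components, and they hold on elementary tensors. ∎

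### 2.3 Constraint Symbol Calculus

We need a few more constructions. The *dual* $E^*$ has $\mathrm N$-subbundle $\operatorname{Ann}E_0$, $0$-subbundle $\operatorname{Ann}E_{\rm N}$, and the dual connection. The *tangent bundle* is $T\mathcal M=(TM,TC,D)$ with the Bott connection, which is the leafwise trivial connection on $TC/D=\pi^*TM_{\rm red}$. The symmetric powers $S^j_\otimes$ and $S^j_\boxtimes$ are the images of the symmetrizer on the respective tensor powers.

Choose bases adapted to the flags in the fibres over $C$. The *type* of a basis vector is the smallest component containing it. Dualizing exchanges the types $0$ and $\mathrm T$, and products of basis vectors follow (1.2). In particular,
$$(E\boxtimes F)^*=E^*\otimes F^*.$$

Call subsets $\Sigma_{\rm N}\subseteq\Gamma(E)_{\rm N}$ and $\Sigma_0\subseteq\Sigma_{\rm N}\cap\Gamma(E)_0$ a *spanning pair* if their values span $E_{\rm N}$ and $E_0$ at every point of $C$. The pair $(\Gamma(E)_{\rm N},\Gamma(E)_0)$ is spanning, because this holds for the $\mathbb L_*$ and passes to sums and retracts.

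**Lemma 2.5 (Testing tensors).** *Fix spanning pairs for $E_1,\dots,E_\ell$. A section $t$ of $E_1^*\boxtimes\dots\boxtimes E_\ell^*\boxtimes F$ lies in the $\mathrm N$-component, respectively the $0$-component, if and only if the map $(s_1,\dots,s_\ell)\mapsto t(s_1,\dots,s_\ell)\in\Gamma(F)$ is constraint, respectively null, on arguments from these pairs.*

*Proof.* A basis tensor $e_1^*\otimes\dots\otimes e_\ell^*\otimes f$ has type $0$ exactly if some $e_i$ has type $\mathrm T$ or $f$ has type $0$. It has type $\mathrm N$ exactly if all the $e_i$ and $f$ do. Hence over $C$ the $\mathrm N$-subbundle consists of the constraint multilinear maps between the fibres, and the $0$-subbundle consists of the null ones. These pointwise conditions can be tested on spanning sets.

It remains to test whether the induced tensor $\bar t$ on the quotients is parallel. For $s_i$ from the given pairs, the classes $\bar s_i$ are parallel, so
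$$(\nabla\bar t)(\bar s_1,\dots,\bar s_\ell)=\nabla\big(\bar t(\bar s_1,\dots,\bar s_\ell)\big).$$
The claim follows because the $\bar s_i$ span the fibres of $\bar E_i$. ∎

A covariant derivative on $E_{\rm T}$ is *constraint* if $(X,s)\mapsto\nabla_Xs$ is a constraint map $\Gamma(T\mathcal M)\times\Gamma(E)\to\Gamma(E)$. Fix such derivatives on $T\mathcal M$ and on $E$, and put
$$\mathcal J^kE=\bigoplus_{j\le k}S^j_\boxtimes T^*\mathcal M\boxtimes E,\qquad J^ks=(\operatorname{Sym}\nabla^js)_{j\le k}\in\Gamma(\mathcal J^kE)_{\rm T}.$$

**Lemma 2.6 (Constraint jets).** *The map $J^k$ is constraint, and $(J^k\Gamma(E)_{\rm N},J^k\Gamma(E)_0)$ is a spanning pair for $\mathcal J^kE$.*

*Proof.* The recursion
$$(\nabla^{j+1}s)(X_0,\dots,X_j)=\nabla_{X_0}\big((\nabla^js)(X_1,\dots,X_j)\big)-\sum_{i=1}^j(\nabla^js)(X_1,\dots,\nabla_{X_0}X_i,\dots,X_j)$$
shows that $(X_1,\dots,X_j,s)\mapsto(\nabla^js)(X_1,\dots,X_j)$ is constraint. By Lemma 2.5, so is $J^k$.

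Fix $p\in C$. Every covector in the $*$-component of $T_p^*\mathcal M$ equals $df(p)$ for some $f\in A_*$ with $f(p)=0$. For $*=\mathrm T,0$, cut off a linear function in a submanifold chart. For $*=\mathrm N$, extend a suitable function pulled back from $M_{\rm red}$ and correct it by an element of $A_0$.

Consequently, the $0$-component of the degree $j$ summand of $\mathcal J^kE$ at $p$ is spanned by tensors
$$df_1(p)\vee\dots\vee df_j(p)\otimes s(p),\qquad f_1(p)=\dots=f_j(p)=0,\tag{2.2}$$
in which one of $f_1,\dots,f_j,s$ lies in its $0$-component. The $\mathrm N$-component is spanned by these together with the tensors (2.2) in which all factors lie in their $\mathrm N$-components. The section $f_1\cdots f_js$ belongs to $\Gamma(E)_0$ in the first case and to $\Gamma(E)_{\rm N}$ in the second.

By the Leibniz rule, $J^k(f_1\cdots f_js)(p)$ vanishes in degrees below $j$ and is a nonzero multiple of (2.2) in degree $j$. Its higher terms lie in the same component, since $J^k$ is constraint. Descending induction on $j$ proves the claim. ∎

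Classically, $J^k$ identifies the $k$-jet bundle of $E_{\rm T}$ with $(\mathcal J^kE)_{\rm T}$ [Pal65, Chap. IV, §9]. Hence, for $K=(k_1,\dots,k_\ell)$, the formula
$$\operatorname{Op}(t)(s_1,\dots,s_\ell)=t(J^{k_1}s_1,\dots,J^{k_\ell}s_\ell)$$
is a $C^\infty(M)$-linear bijection from tensor fields onto multidifferential operators of order at most $K$. The top component of $t$ is the leading symbol of $\operatorname{Op}(t)$.

Let $\operatorname{DiffOp}^K(E_1,\dots,E_\ell;F)$ denote these operators. Its $\mathrm N$- and $0$-components are the constraint and the null operators.

**Theorem 2.7 (Constraint symbol calculus).** *Given constraint covariant derivatives on $T\mathcal M,E_1,\dots,E_\ell$, the map*
$$\operatorname{Op}\colon\bigoplus_{j_i\le k_i}\Gamma\big((S^{j_1}_\otimes T\mathcal M\otimes E_1^*)\boxtimes\dots\boxtimes(S^{j_\ell}_\otimes T\mathcal M\otimes E_\ell^*)\boxtimes F\big)\longrightarrow\operatorname{DiffOp}^K(E_1,\dots,E_\ell;F)$$
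*is an isomorphism of strong constraint modules for every $K$.*

*Proof.* The left side is $\Gamma\big((\mathcal J^{k_1}E_1)^*\boxtimes\dots\boxtimes(\mathcal J^{k_\ell}E_\ell)^*\boxtimes F\big)$, and $\operatorname{Op}$ is bijective on $\mathrm T$-components. Apply Lemma 2.5 with the spanning pairs of Lemma 2.6. It says that $t$ lies in the $\mathrm N$-component exactly when $\operatorname{Op}(t)$ is constraint, and in the $0$-component exactly when $\operatorname{Op}(t)$ is null. ∎

These isomorphisms are compatible with increasing $K$. Taking $E_i=F=\mathbb L_{\rm N}$ with the Lie derivative gives the statement in the introduction.

## 3 Second Constraint Hochschild Cohomology on $\mathbb R^n$

We now consider $\mathcal M=\mathbb R^n$. Write its coordinates as $(x,y,z)$, where $C=\{z=0\}$ and $D$ is spanned by the $x$-directions. Thus $f\in A_{\rm N}$ means that $f|_C$ depends on $y$ only.

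The differential Hochschild complex consists of the multidifferential operators on $A_{\rm T}$. Its differential in low degrees is
$$\begin{aligned}(\delta\phi)(f,g)&=f\phi(g)-\phi(fg)+\phi(f)g,\\(\delta B)(f,g,h)&=fB(g,h)-B(fg,h)+B(f,gh)-B(f,g)h.\end{aligned}$$
Its cohomology is $\mathrm{HH}_{\rm T}$. The cohomology of the subcomplex of constraint operators is $\mathrm{HH}_{\rm N}$, and $\mathrm{HH}_0\subseteq\mathrm{HH}_{\rm N}$ consists of the classes with a null representative.

### 3.1 Constraint Cochains

For a monomial $u$ in the coordinates with multi-index $I$, put $\partial_u=\partial^I/I!$. In particular $\partial_1=\mathrm{id}$. The Leibniz rule becomes
$$\partial_m(fg)=\sum_{uv=m}\partial_uf\,\partial_vg.\tag{3.1}$$
Every $k$-cochain is a finite sum
$$\phi(f_1,\dots,f_k)=\sum\phi_{u_1,\dots,u_k}\,\partial_{u_1}f_1\cdots\partial_{u_k}f_k$$
with unique coefficients $\phi_{u_1,\dots,u_k}\in A_{\rm T}$.

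The *type* of a monomial is the smallest component of $A$ containing it. It is $0$ if the monomial contains a $z$, it is $\mathrm N$ if the monomial involves only the $y$, and it is $\mathrm T$ otherwise. Define spaces of admissible coefficients by the following table.

| types of $u_1,\dots,u_k$ | $K_{\rm N}(u_1,\dots,u_k)$ | $K_0(u_1,\dots,u_k)$ |
|---|---|---|
| at least one is $\mathrm T$ | $A_{\rm T}$ | $A_{\rm T}$ |
| all are $\mathrm N$ | $A_{\rm N}$ | $A_0$ |
| otherwise | $A_0$ | $A_0$ |

**Lemma 3.1 (Coefficients).** *A cochain $\phi$ is constraint if and only if $\phi_{u_1,\dots,u_k}\in K_{\rm N}(u_1,\dots,u_k)$ for all monomials. The same holds for null cochains with $K_0$ in place of $K_{\rm N}$.*

*Proof.* If $u$ has type $\mathrm T$, then $\partial_u$ maps $A_{\rm N}$ into $A_0$. If $u$ has type $\mathrm N$, then $\partial_u$ preserves $A_{\rm N}$ and $A_0$. Since $A_0$ is an ideal, the stated conditions make each term of $\phi$ constraint, respectively null.

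Conversely, let $p\in C$ and put $u^p(q)=u(q-p)$. Translation by $p$ preserves $A_{\rm N}$ and $A_0$, and
$$\phi_{u_1,\dots,u_k}(p)=\phi(u_1^p,\dots,u_k^p)(p).$$
Let $\phi$ be constraint and suppose that no $u_i$ has type $\mathrm T$, so that all $u_i^p\in A_{\rm N}$. The right side vanishes if some $u_i$ has type $0$ or if $\phi$ is null. If all $u_i$ have type $\mathrm N$, the functions $u_i^p$ do not change as $p$ moves in a leaf, and $\phi(u_1^p,\dots,u_k^p)\in A_{\rm N}$. The coefficient is then constant on leaves. ∎

### 3.2 Cocycles and Cohomology

For a bivector field $X$, let $\mathcal U(X)(f,g)=\frac12X(df,dg)$. This is an antisymmetric cocycle.

**Lemma 3.2 (Cocycles).** *Every $2$-cocycle is uniquely of the form $B=\mathcal U(X)+\delta\phi$, where $X$ is a bivector field and $\phi=\sum\phi_m\partial_m$ has no terms of order one.*

*Proof.* By (3.1), every $1$-cochain satisfies
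$$(\delta\phi)(f,g)=\phi_1fg-\sum_{u,v\ne1}\phi_{uv}\,\partial_uf\,\partial_vg.\tag{3.2}$$
This expression is symmetric and determines every $\phi_m$ with $\deg m\neq1$, which proves uniqueness.

Let $\delta B=0$. For $m\ne1$, the coefficients of $\delta B$ at $(1,1,m)$ and $(m,1,1)$ give $B_{1,m}=B_{m,1}=0$. For $u,v,w\ne1$, the coefficient at $(u,v,w)$ gives
$$B_{uv,w}=B_{u,vw}.\tag{3.3}$$
Suppose $\deg m\ge3$, and let $m=uv$ with $u,v\ne1$. By (3.3), $B_{u,v}=B_{a,m/a}$ for any variable $a$ dividing $u$. For two distinct variables $a,b$ dividing $m$, (3.3) also gives
$$B_{a,m/a}=B_{ab,m/ab}=B_{b,m/b}.$$
Hence $B_{u,v}$ depends only on $m$, and we call this function $-\phi_m$.

For variables $a,b$, set $\phi_{ab}=-\frac12(B_{a,b}+B_{b,a})$, and set $\phi_1=B_{1,1}$. By (3.2), $B-\delta\phi$ is the antisymmetric part of $\sum_{a,b}B_{a,b}\,\partial_af\,\partial_bg$, which has the form $\mathcal U(X)$. ∎

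The *constraint bivector fields* are defined by
$$\mathfrak X^2_0=\Gamma(T\mathbb R^n)_{\rm T}\wedge\Gamma(T\mathbb R^n)_0,\qquad\mathfrak X^2_{\rm N}=\Lambda^2\Gamma(T\mathbb R^n)_{\rm N}+\mathfrak X^2_0.$$
A vector field lies in the $\mathrm N$-component when its $y$-coefficients are in $A_{\rm N}$ and its $z$-coefficients are in $A_0$. It lies in the $0$-component when both kinds are in $A_0$. Expanding wedge products shows that, for $*=\mathrm N,0$, the space $\mathfrak X^2_*$ is the sum of the spaces $K_*(a,b)\,\partial_a\wedge\partial_b$ over pairs of variables. By Lemma 3.1,
$$\mathcal U(X)\text{ is constraint}\iff X\in\mathfrak X^2_{\rm N},\qquad\mathcal U(X)\text{ is null}\iff X\in\mathfrak X^2_0.\tag{3.4}$$

Let $\mathfrak S$ be the direct sum over $k\ge1$ in the third main theorem. Its elements are the finite sums
$$S=\sum_{\alpha\ne0,\;c}s_{\alpha,c}(x,y)\;\partial_x^\alpha\vee\partial_{z_c},\qquad s_{\alpha,c}\in C^\infty(C).$$
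Write $\hat S=\sum s_{\alpha,c}(x,y)\,\partial_x^\alpha\partial_{z_c}$ for the corresponding differential operator on $\mathbb R^{n_{\rm T}}$.

**Theorem 3.3 (Second constraint Hochschild cohomology).** *The map*
$$\mathfrak X^2_{\rm N}\oplus\mathfrak S\longrightarrow\mathrm{HH}^2_{\rm N},\qquad(X,S)\longmapsto[\mathcal U(X)+\delta\hat S]$$
*is an isomorphism, and it maps $\mathfrak X^2_0\oplus\mathfrak S$ onto $\mathrm{HH}^2_0$. Moreover, $\mathcal U$ identifies the bivector fields with $\mathrm{HH}^2_{\rm T}$, and the canonical map $\mathrm{HH}^2_{\rm N}\to\mathrm{HH}^2_{\rm T}$ becomes $(X,S)\mapsto X$.*

*Proof.* Write a cocycle as $B=\mathcal U(X)+\delta\phi$ according to Lemma 3.2. The two summands are its antisymmetric and symmetric parts, so $B$ is constraint or null exactly when both are. By (3.2), (3.4) and Lemma 3.1, $B$ is constraint if and only if $X\in\mathfrak X^2_{\rm N}$, $\phi_1\in A_{\rm N}=K_{\rm N}(1)$, and
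$$\phi_m\in G(m):=\bigcap_{\substack{uv=m\\u,v\ne1}}K_{\rm N}(u,v)\qquad\text{for }\deg m\ge2.$$
Deleting the terms of order one from a constraint $1$-cochain leaves it constraint and does not change its coboundary. By uniqueness in Lemma 3.2, $B$ therefore has a constraint potential if and only if $X=0$ and $\phi_m\in K_{\rm N}(m)$ for all $m$. Thus
$$\mathrm{HH}^2_{\rm N}\simeq\mathfrak X^2_{\rm N}\oplus\bigoplus_{\deg m\ge2}G(m)/K_{\rm N}(m).$$

There are three cases for a monomial $m$ of degree at least two.

- *The monomial contains no $z$.* If it has type $\mathrm N$, so do all its factors. If it has type $\mathrm T$, so does one factor in every factorization. Either way $G(m)=K_{\rm N}(m)$.
- *The monomial contains a $z$ and has degree at least two in $(y,z)$.* Split off a single $y$ or $z$ so that the other factor still contains a $z$. This factorization has $K_{\rm N}(u,v)=A_0$, so $G(m)=A_0=K_{\rm N}(m)$.
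- *The monomial is $x^\alpha z_c$ with $\alpha\ne0$.* In every factorization with $u,v\neq1$, one factor is a nonconstant monomial in $x$ and so has type $\mathrm T$. Hence $G(m)=A_{\rm T}$, while $K_{\rm N}(m)=A_0$. The quotient is $C^\infty(C)$, represented by the functions independent of $z$.

Only the last case contributes, and it contributes exactly $\mathfrak S$. In that case we also have $K_0(u,v)=A_{\rm T}$ for every such factorization, so each $\delta\hat S$ is null. Together with (3.4), this identifies $\mathrm{HH}^2_0$ with $\mathfrak X^2_0\oplus\mathfrak S$. The assertions about $\mathrm{HH}^2_{\rm T}$ follow directly from Lemma 3.2. ∎

#### Reduction

The summand $\mathfrak S$ lies in the $0$-component, so $\mathrm{HH}^2_{\rm N}/\mathrm{HH}^2_0\simeq\mathfrak X^2_{\rm N}/\mathfrak X^2_0$. By the table, only the coefficients of $\partial_{y_i}\wedge\partial_{y_j}$ survive in this quotient, and they lie in $A_{\rm N}/A_0=C^\infty(M_{\rm red})$. We recover the bivector fields on the reduced space.

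## Outlook

Two questions remain untouched here.

- The Hochschild differential preserves the product $u_1\cdots u_k$ in every degree, and Lemma 3.1 holds for all $k$. The higher constraint cohomologies of flat space therefore also split over monomials. We have not computed the summands.
- The Serre–Swan argument uses the smoothness of the leaf space only to obtain Proposition 2.3. It would be interesting to know which non-simple distributions still admit such retractions.
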